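\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2_+}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Obstruction to Critical $\mathbb Z_2$ Harmonic Functions with Hyperbolic Branching Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved that a critical $\mathbb Z_2$ harmonic function on $\R^3$ branched along a planar hyperbola cannot have finite Almgren frequency at infinity. We give a short, self-contained proof. Reflection in the plane of the hyperbola turns the function into a pair of ordinary harmonic functions on a half-space, whose rescalings are uniformly Lipschitz on bounded sets. Their limit is a homogeneous solution of a mixed boundary value problem on four sectors. We exclude it by induction on the degree, differentiating along the two asymptotes.
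\end{abstract}

\tableofcontents

\section{Introduction}

A $\mathbb Z_2$ harmonic function is a harmonic function that is defined up to sign and changes sign around a branching set of codimension two. The geometrically relevant ones have gradient vanishing on this set, and this condition strongly restricts its shape.

\paragraph{Gauge theory and calibrated geometry.}
The associated $1$-forms appear in Taubes's compactness theorem for $\operatorname{PSL}(2,\mathbb C)$ connections \cite{Tau13}. Donaldson studied their deformations \cite{Don21}, and He used them to build branched deformations of special Lagrangian submanifolds \cite{He23}.

\paragraph{Euclidean and spectral models.}
Donaldson \cite{Don25} and Yan \cite{Yan25} found examples branched along ellipses and ellipsoids; see \cite{LMZ26} for their rigidity. Zhou \cite{Zho26} constructed global examples branched along parabolas and local ones branched along hyperbolas. Homogeneous examples on $\R^3$ correspond to eigensections on the sphere, which were investigated by Taubes and Wu \cite{TW20,TW21} and by Chen and He \cite{CH24}.

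\medskip
We now fix the terminology. Let $\Sigma\subset\R^3$ be a properly embedded smooth curve, possibly disconnected. Let $\mathcal I$ be a flat Euclidean line bundle over $\R^3\setminus\Sigma$ with monodromy $-1$ on every small loop linking $\Sigma$.

\begin{definition}\label{def:critical}
A \emph{critical $\mathbb Z_2$ harmonic function} with branching set $\Sigma$ is a nonzero harmonic section $f$ of $\mathcal I$ such that $|f|$ and $|\nabla f|$ extend continuously to $\R^3$ by zero on $\Sigma$.
\end{definition}

This covers both definitions of criticality in \cite{Zho26}. One of them asks for H\"older continuous extensions. The other gives $|f|=O(\dist(\cdot,\Sigma)^{3/2})$ locally, and then $|\nabla f|=O(\dist(\cdot,\Sigma)^{1/2})$ by the interior gradient estimate.

Fix any point $o\in\R^3$ and write $B_r=B_r(o)$. The Almgren frequency of $f$ is
\[
N(f,r)=\frac{r\int_{B_r}|\nabla f|^2}{\int_{\partial B_r}|f|^2}.
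\]
Our purpose is to reprove the main theorem of Zhou's paper \cite[Theorem~1.8 and Section~3.2.2]{Zho26}.

\begin{theorem}[Zhou]\label{thm:main}
Let $\mathcal H\subset\R^3$ be a planar hyperbola. If $f$ is a critical $\mathbb Z_2$ harmonic function on $\R^3$ with branching set $\mathcal H$, then $N(f,r)$ does not have a finite limit as $r\to\infty$.
\end{theorem}

We keep Zhou's strategy of scaling the hyperbola down to its asymptotes. In \cite{Zho26} this is carried out on a carefully chosen sphere. It uses monotonicity of the frequency, a Caccioppoli inequality, identifications between varying line bundles, and a $W^{2,2}$ estimate to show that the limit is critical. The contradiction then comes from the theorem of Chen and He that four points containing an antipodal pair support no critical eigensection \cite[Theorem~1.5]{CH24}.

None of these ingredients is needed here. After reflection, all the rescalings are ordinary functions on one half-space. The mean value inequality bounds their gradients, which gives both compactness and all the regularity we need of the limit (Section~\ref{sec:hyperbola}). The limit is excluded directly in Section~\ref{sec:lines}. We use only textbook facts about harmonic functions and removable point singularities.

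Several of the ideas have earlier sources. The passage to a mixed boundary value problem is used in \cite{Don25}, and is familiar from the thin obstacle problem; see \cite{FS25}. Proposition~\ref{prop:cone} is essentially the case of two antipodal pairs in the theorem of Chen and He, who use the identities of Taubes and Wu together with a $\mathbb Z_2^3$ symmetry. Our identity \eqref{eq:balance} is the divergence identity \cite[Lemma~2.4]{TW21} for a single rotation. Differentiating a critical solution along a symmetry is also a device of \cite{TW20,TW21,CH24}, where it is applied to rotations. We apply it to translations, which lower the degree and so allow an induction. Finally, the product formula \eqref{eq:product} is classical for ordinary harmonic functions.

\section{Crossing Branching Lines}\label{sec:lines}

\subsection{A mixed boundary value problem}

Write $P=\{x_3=0\}$, $\R^3_+=\{x_3>0\}$ and $\Sp=\mathbb S^2\cap\R^3_+$. A harmonic function on $\R^3_+$ satisfies the \emph{Dirichlet} (respectively \emph{Neumann}) condition on an open subset of $P$ if its odd (respectively even) reflection extends harmonically across that subset. Both conditions are preserved by derivatives tangent to $P$, and by locally uniform limits on $\overline{\R^3_+}$.

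We shall apply the divergence theorem to bounded vector fields with bounded divergence that are smooth away from finitely many curves in space, or finitely many points on a surface. This is legitimate, because a cutoff at distance $\varepsilon$ from such a set has gradient of $L^1$ norm $O(\varepsilon)$ on bounded regions.

Let $p,q\in P$ be linearly independent unit vectors. The lines $\R p$ and $\R q$ divide $P$ into four open sectors. Choose one pair of opposite sectors to carry the Dirichlet condition, and let the other pair carry the Neumann condition.

\begin{definition}
A \emph{homogeneous solution of degree $\alpha\in\R$} is a harmonic function $w$ on $\R^3_+$ that satisfies these boundary conditions and $w(rx)=r^\alpha w(x)$ for all $r>0$. We denote by $V_\alpha$ the space of those for which $|\nabla w|$ is bounded on $\Sp$.
\end{definition}

Every homogeneous solution satisfies
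\begin{equation}\label{eq:sphere}
\Delta_{\mathbb S^2}w+\alpha(\alpha+1)w=0\qquad\text{on }\Sp,
\end{equation}
and is smooth on the closed hemisphere away from $\pm p,\pm q$. The next lemma says that good behavior along one line forces good behavior along the other.

\begin{lemma}\label{lem:transfer}
Let $w$ be a homogeneous solution of degree $\alpha$ that is bounded on $\Sp$. Suppose that $w(\omega)=O(|\omega-a|)$ as $\omega\to a$ in $\Sp$, for both $a=p$ and $a=-p$. Then $w\in V_\alpha$.
\end{lemma}

\begin{proof}
In Mercator coordinates, put
\[
\varphi(\theta,t)=w(\sech t\cos\theta,\ \sech t\sin\theta,\ \tanh t),\qquad t>0 .
\]
The round metric is $\sech^2t\,(d\theta^2+dt^2)$, so \eqref{eq:sphere} becomes
\begin{equation}\label{eq:mercator}
\varphi_{\theta\theta}+\varphi_{tt}+k(t)\varphi=0,\qquad k(t)=\alpha(\alpha+1)\sech^2t .
\end{equation}

\medskip\noindent\textbf{Step 1: the expansion at the four points.}
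Let $a\in\{\pm p,\pm q\}$ have longitude $\theta_a$. Write $z_a=\theta-\theta_a+it=\zeta^2$, with $\zeta$ in a small quarter disc in the first quadrant. In this variable,
\[
\Delta_\zeta\varphi+4|\zeta|^2k(\operatorname{Im}\zeta^2)\,\varphi=0 .
\]
The coefficient is smooth, and is even in each of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$. One straight side of the quarter disc carries the Dirichlet condition and the other the Neumann condition. Reflecting in both gives a bounded solution on a punctured disc, which therefore extends smoothly over the origin.

This extension is odd in one of $\operatorname{Re}\zeta,\operatorname{Im}\zeta$ and even in the other. Taylor's theorem gives
\begin{equation}\label{eq:expansion}
\varphi=\operatorname{Re}(c_a\zeta)+O(|\zeta|^3),\qquad
\varphi_\theta-i\varphi_t=\frac{c_a}{2\zeta}+O(|\zeta|).
\end{equation}
Here $c_a$ is real if the arc just to the right of $\theta_a$ is Neumann, and imaginary if it is Dirichlet. Squaring the second formula and taking imaginary parts, we find
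\begin{equation}\label{eq:poisson}
\varphi_\theta\varphi_t=\frac{c_a^2}{8}\,\frac{t}{(\theta-\theta_a)^2+t^2}+O(1).
\end{equation}

\medskip\noindent\textbf{Step 2: a conserved quantity.}
Let $J(t)=\int\varphi_\theta\varphi_t\,d\theta$, the integral being over one period. By \eqref{eq:mercator},
\[
J'(t)=\frac12\int\partial_\theta\bigl(\varphi_t^2-\varphi_\theta^2-k\varphi^2\bigr)\,d\theta=0 .
\]
Since $w$ is smooth at the north pole, $J(t)\to0$ as $t\to\infty$. Thus $J\equiv0$.

Now let $t\to0$. For $\theta$ different from the four longitudes $\theta_a$, one of the factors of $\varphi_\theta\varphi_t$ vanishes at $t=0$. Hence, after we subtract the four Poisson kernels in \eqref{eq:poisson}, the integrand is bounded and tends to zero almost everywhere. It follows that $J(t)\to\frac\pi8\sum_ac_a^2$, and so
\begin{equation}\label{eq:balance}
c_p^2+c_{-p}^2+c_q^2+c_{-q}^2=0 .
\end{equation}

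\medskip\noindent\textbf{Step 3: conclusion.}
The hypothesis says that $\varphi=O(|\zeta|^2)$ at $\pm p$, so $c_p=c_{-p}=0$. The boundary conditions are invariant under $\theta\mapsto\theta+\pi$, so $c_q$ and $c_{-q}$ are both real or both imaginary. By \eqref{eq:balance} they vanish as well. Then \eqref{eq:expansion} shows that the spherical gradient of $w$ is bounded on $\Sp$. So is its radial derivative $\alpha w$.
\end{proof}

\subsection{Nonexistence of homogeneous solutions}

\begin{proposition}\label{prop:cone}
$V_\alpha=0$ for every $\alpha\geq-1$.
\end{proposition}

\begin{proof}
Let $w\in V_\alpha$, and suppose first that $-1\leq\alpha\leq0$. Multiplying \eqref{eq:sphere} by $w$ and integrating gives
\[
\int_{\Sp}|\nabla_{\mathbb S^2}w|^2=\alpha(\alpha+1)\int_{\Sp}w^2\leq0 .
\]
So $w$ is constant on $\Sp$, and it is zero by the Dirichlet condition.

By induction, it remains to treat $\alpha>0$ assuming that $V_{\alpha-1}=0$. The directional derivative $\partial_pw$ is a homogeneous solution of degree $\alpha-1$, and it is bounded on $\Sp$. Let $a=\pm p$. The function $w$ is Lipschitz on $\Sp$ and vanishes on an arc of the equator ending at $a$. Therefore Euler's identity $\omega\cdot\nabla w(\omega)=\alpha w(\omega)$ yields
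\[
a\cdot\nabla w(\omega)=\alpha w(\omega)-(\omega-a)\cdot\nabla w(\omega)=O(|\omega-a|).
\]
By Lemma~\ref{lem:transfer}, $\partial_pw\in V_{\alpha-1}=0$. Exchanging $p$ and $q$ gives $\partial_qw=0$. Thus $w$ is a harmonic function of $x_3$ alone, that is, $w=A+Bx_3$. The Dirichlet condition gives $A=0$ and the Neumann condition gives $B=0$.
\end{proof}

\section{Hyperbolic Branching Sets}\label{sec:hyperbola}

Choose Euclidean coordinates in which
\[
\mathcal H=\{x\in P:Q(x)=1\},\qquad Q(x)=\frac{x_1^2}{h_1^2}-\frac{x_2^2}{h_2^2}.
\]
The point $o$ need not be the origin. Sets such as $\{Q>1\}$ are understood as subsets of $P$. Throughout this section, $f$ is a critical $\mathbb Z_2$ harmonic function with branching set $\mathcal H$.

\subsection{Reflection and growth}

For $x=(x_1,x_2,x_3)$, write $\bar x=(x_1,x_2,-x_3)$.

\begin{lemma}\label{lem:reflection}
There is a harmonic map $U=(u,v):\R^3_+\to\R^2$ with
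\begin{equation}\label{eq:norms}
|U(x)|^2=|f(x)|^2+|f(\bar x)|^2,\qquad
|\nabla U(x)|^2=|\nabla f(x)|^2+|\nabla f(\bar x)|^2,
\end{equation}
such that $u$ satisfies the Dirichlet condition on $\{Q>1\}$ and the Neumann condition on $\{Q<1\}$, while $v$ satisfies the opposite conditions.
\end{lemma}

\begin{proof}
Choose parallel unit sections $e_\pm$ of $\mathcal I$ over $\{\pm x_3>0\}$. They extend to $P\setminus\mathcal H$, where they agree up to a locally constant sign. The monodromy forces this sign to change across each branch of $\mathcal H$. So we may assume that $e_-=e_+$ on $\{Q<1\}$ and $e_-=-e_+$ on $\{Q>1\}$. Write $f=f_\pm e_\pm$ and set
\[
u(x)=\frac{f_+(x)+f_-(\bar x)}{\sqrt2},\qquad v(x)=\frac{f_+(x)-f_-(\bar x)}{\sqrt2}.
\]
The harmonic continuation of $f_+$ is $f_-$ across $\{Q<1\}$ and $-f_-$ across $\{Q>1\}$. This gives the boundary conditions, and \eqref{eq:norms} is the parallelogram law.
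\end{proof}

Put $m(r)=\int_{\mathbb S^2}|f(o+r\omega)|^2\,d\omega$.

\begin{lemma}\label{lem:growth}
For all large $r$ we have $m(r)>0$ and, with an absolute constant $C$,
\[
\frac{m'(r)}{m(r)}=\frac{2N(f,r)}{r},\qquad
\sup_{B_r}|\nabla f|^2\leq\frac{C}{r^2}\,N(f,2r)\,m(2r).
\]
\end{lemma}

\begin{proof}
The function $|f|^2$ is $C^1$ on $\R^3$, and $\Delta|f|^2=2|\nabla f|^2$ off $\mathcal H$. By the divergence theorem, $m'(r)=2r^{-2}\int_{B_r}|\nabla f|^2$. Hence $m$ is nondecreasing and eventually positive. Since $\int_{B_r}|\nabla f|^2=rN(f,r)m(r)$, the first formula follows.

The continuous function $|\nabla f|^2\geq0$ is subharmonic off $\mathcal H$ and vanishes on $\mathcal H$. It thus satisfies the local sub-mean value inequality at every point, and is subharmonic on $\R^3$. Consequently $\sup_{B_r}|\nabla f|^2\leq Cr^{-3}\int_{B_{2r}}|\nabla f|^2$, which is the second formula.
\end{proof}

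\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $N(f,r)\to\alpha<\infty$. Then $\alpha\geq0$. For large $\lambda$, define
\[
f_\lambda(x)=\frac{f(\lambda x)}{\sqrt{m(\lambda)}},\qquad U_\lambda(x)=\frac{U(\lambda x)}{\sqrt{m(\lambda)}} .
\]

\medskip\noindent\textbf{Step 1: the scale-down limit.}
By Lemma~\ref{lem:growth}, for each fixed $r>0$,
\begin{equation}\label{eq:ratio}
\frac{m(\lambda r)}{m(\lambda)}=\exp\int_1^r2N(f,\lambda s)\,\frac{ds}{s}\longrightarrow r^{2\alpha}\qquad\text{as }\lambda\to\infty .
\end{equation}
For large $\lambda$, the ball $\{|x|<\lambda r\}$ lies in $B_{2\lambda r}$. The same lemma then gives
\[
\sup_{|x|<r}|\nabla f_\lambda|^2\leq\frac{C}{r^2}\,N(f,4\lambda r)\,\frac{m(4\lambda r)}{m(\lambda)},
\]
which stays bounded as $\lambda\to\infty$. Also, $|f_\lambda|$ vanishes on $\lambda^{-1}\mathcal H$, which meets the unit ball. So the functions $|f_\lambda|$, and by \eqref{eq:norms} the maps $U_\lambda$, are uniformly bounded and uniformly Lipschitz on bounded sets.

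By the Arzel\`a--Ascoli theorem, along a sequence $\lambda\to\infty$ the maps $U_\lambda$ converge locally uniformly on $\overline{\R^3_+}$ to a locally Lipschitz map $W$, harmonic in $\R^3_+$. The boundary conditions of $U_\lambda$ switch along $\{Q=\lambda^{-2}\}$. Hence each component of $W$ satisfies the Dirichlet condition on one of the sets $\{Q>0\}$, $\{Q<0\}$ and the Neumann condition on the other. These are the conditions of Section~\ref{sec:lines}, with $p$ and $q$ along the asymptotes of $\mathcal H$.

Moreover, \eqref{eq:norms} and the uniform Lipschitz bound give
\[
\int_{\Sp}|U_\lambda(r\omega)|^2\,d\omega
=\int_{\mathbb S^2}|f_\lambda(r\omega)|^2\,d\omega
=\int_{\mathbb S^2}|f_\lambda(\lambda^{-1}o+r\omega)|^2\,d\omega+O(\lambda^{-1}).
\]
The last integral equals $m(\lambda r)/m(\lambda)$. By \eqref{eq:ratio},
\begin{equation}\label{eq:mass}
\int_{\Sp}|W(r\omega)|^2\,d\omega=r^{2\alpha}\qquad\text{for all }r>0 .
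\end{equation}

\medskip\noindent\textbf{Step 2: the limit is homogeneous.}
Consider the $C^1$ function
\[
g(r,s)=\int_{\Sp}W(r\omega)\cdot W(s\omega)\,d\omega,\qquad r,s>0 .
\]
Apply Green's identity on the upper half of the unit ball to the Lipschitz harmonic maps $x\mapsto W(rx)$ and $x\mapsto W(sx)$. They satisfy the same boundary conditions, so the flat face contributes nothing, and we obtain $r\,\partial_rg=s\,\partial_sg$. Thus $g$ depends only on the product $rs$. By \eqref{eq:mass},
\begin{equation}\label{eq:product}
g(r,s)=g(\sqrt{rs},\sqrt{rs})=(rs)^\alpha .
\end{equation}
Therefore
\[
\int_{\Sp}|W(r\omega)-r^\alpha W(\omega)|^2\,d\omega=g(r,r)-2r^\alpha g(r,1)+r^{2\alpha}g(1,1)=0 ,
\]
and $W$ is homogeneous of degree $\alpha$.

\medskip\noindent\textbf{Step 3: conclusion.}
Since $W$ is locally Lipschitz on $\overline{\R^3_+}$, each of its components belongs to $V_\alpha$ for one of the two choices of Dirichlet sectors. Proposition~\ref{prop:cone} gives $W=0$, contradicting \eqref{eq:mass}.
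\end{proof}

\begin{remark}
The hypothesis on the frequency is what produces the limit $W$. Zhou also conjectures that no global nondegenerate example branches along a hyperbola, whatever its growth. The argument above does not address that conjecture.
\end{remark}

\begin{thebibliography}{LMZ26}

\bibitem[CH24]{CH24} J.~Chen and S.~He, \emph{On the existence and rigidity of critical $\mathbb Z_2$ eigenvalues}, arXiv:2404.05387.

\bibitem[Don21]{Don21} S.~Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. \textbf{72} (2021).

\bibitem[Don25]{Don25} S.~Donaldson, \emph{Twistor construction of some multivalued harmonic functions on $\R^3$}, preprint, 2025.

\bibitem[FS25]{FS25} F.~Franceschini and O.~Savin, \emph{Solutions to the thin obstacle problem with non-2D frequency}, arXiv:2504.16486.

\bibitem[He23]{He23} S.~He, \emph{The branched deformations of the special Lagrangian submanifolds}, Geom. Funct. Anal. \textbf{33} (2023).

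\bibitem[LMZ26]{LMZ26} Y.~Li, P.~Mashayekhi and Y.~Zhang, \emph{Characterisation of some multivalued harmonic functions on $\R^n$}, arXiv:2608.15722.

\bibitem[Tau13]{Tau13} C.~H.~Taubes, \emph{$\operatorname{PSL}(2;\mathbb C)$ connections on $3$-manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013).

\bibitem[TW20]{TW20} C.~H.~Taubes and Y.~Wu, \emph{Examples of singularity models for $\mathbb Z/2$ harmonic $1$-forms and spinors in dimension $3$}, arXiv:2001.00227.

\bibitem[TW21]{TW21} C.~H.~Taubes and Y.~Wu, \emph{Topological aspects of $\mathbb Z/2\mathbb Z$ eigenfunctions for the Laplacian on $S^2$}, arXiv:2108.05017.

\bibitem[Yan25]{Yan25} D.~Yan, \emph{A construction of nondegenerate $\mathbb Z_2$-harmonic functions on $\R^n$ and their geometric limits}, preprint, 2025.

\bibitem[Zho26]{Zho26} Y.~Zhou, \emph{Constructions and rigidity of nondegenerate $\mathbb Z_2$ harmonic functions with quadric branching sets}, arXiv:2608.14040.

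\end{thebibliography}

\end{document}
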